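\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\sP{P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the sharp bound for choosing the maximum of an independent sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An observer of $n$ independent random variables with known continuous distributions can stop at the largest one with probability at least $(1-1/n)^{n-1}$, and this constant is best possible for every $n$. This note gives a self-contained proof of both assertions, using no optimal stopping theory. The lower bound comes from a single threshold and the inequality of the arithmetic and geometric means. Sharpness comes from Kraft's inequality: in the extremal example, the outcomes on which a stopping rule wins form a prefix-free code. We also show that the same threshold rule achieves the bound for distributions with atoms, with no randomized tie-breaking.
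\end{abstract}

\section{Introduction}

A best-choice problem asks for a rule that inspects $n$ items in turn, cannot return to an item it has passed, and selects the best item with the largest possible probability. When the items come in random order and only their relative ranks are visible, this is the secretary problem, whose value tends to $1/e$; see Ferguson \cite{Ferguson} for its history.

In the full-information version, the items are independent random variables $X_1,\dots,X_n$ whose distributions are known. Write $M_n:=\max\{X_1,\dots,X_n\}$, and say that a stopping time $\tau$ \emph{wins} if $X_\tau=M_n$. The value of the problem is
\begin{equation*}
V_n(X_1,\dots,X_n):=\sup_\tau \sP(X_\tau=M_n),
\end{equation*}
where $\tau$ ranges over the $\{1,\dots,n\}$-valued stopping times of the natural filtration. For a common continuous distribution, Gilbert and Mosteller \cite{GM} found the optimal rule, whose win probability tends to about $0.58$. When the distributions may differ, the worst case is given by the following theorem, stated as in Allaart and Islas \cite{AI}.

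\begin{theorem} \label{thm:main}
Let $n\geq 1$. All independent random variables $X_1,\dots,X_n$ with continuous distributions satisfy
\begin{equation} \label{eq:main}
V_n(X_1,\dots,X_n)\geq b_n:=\left(1-\frac1n\right)^{n-1},
\end{equation}
where $b_1=1$, and equality holds for some such sequence.
\end{theorem}

The proof in \cite{AI} determines the form of the optimal rule, and then uses a backward induction to replace the observations, one at a time, by variables with at most two values. It concludes with the odds theorem of Bruss \cite{Bruss1} and a refinement of his estimate in \cite{Bruss2}. Islas \cite{Islas} has recently extended this reduction to arbitrary distributions. He also points out that the sharp bound is a special case of an earlier result of Hill and Kennedy \cite[Theorem 1.2]{HK} on rewards based on ranks, whose proof involves a threshold. Esfandiari, Hajiaghayi, Lucier and Mitzenmacher \cite[Theorem 1]{EHLM} have a short proof of the weaker bound $1/e$. They choose $t$ with $\sP(M_n\leq t)=1/e$ and estimate the probability that exactly one observation exceeds $t$. The use of a quantile of the maximum as a threshold goes back at least to Samuel-Cahn \cite{SC}.

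\begin{remark}
Continuity is not needed for \eqref{eq:main}. In \cite{HK}, \cite{EHLM} and \cite{Islas}, atoms are handled with auxiliary uniform random variables. Section \ref{sec:atoms} shows that a plain threshold rule already suffices. That section is not used in the proof of Theorem \ref{thm:main}.
\end{remark}

The proof given here has two independent parts, each a paragraph long. For the lower bound we adapt the argument of \cite{EHLM}, placing the threshold at the $b_n$-quantile of $\max\{X_2,\dots,X_n\}$. Leaving out $X_1$ produces the exact constant, and prescribing the quantile in advance leaves no minimization problem to solve. For sharpness we take the example of \cite{AI} and bound all stopping rules at once by Kraft's inequality. Neither part needs a reduction, a backward induction or the odds theorem.

No novelty is claimed for threshold rules, or for the special role of the first observation, which is visible in \cite{AI}. Our description of \cite{HK} rests on the account in \cite{Islas}, not on the original text, so the lower-bound argument may overlap with theirs. We have not seen elsewhere the proof of sharpness by prefix-free codes, or the treatment of atoms without randomization.

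\section{Two elementary inequalities}

The first inequality will give the lower bound.

\begin{lemma} \label{lem:odds}
Let $n\geq 2$. If $q_2,\dots,q_n$ are positive numbers with product $b_n$, then
\begin{equation*}
\sum_{i=2}^n \frac{1-q_i}{q_i}\geq 1.
\end{equation*}
\end{lemma}

\begin{proof}
The $n-1$ numbers $1/q_i$ have geometric mean $n/(n-1)$, so their sum is at least $n$. Subtract $1$ from each.
\end{proof}

The second, which will give sharpness, is included with its standard proof. A set of finite words is \emph{prefix-free} if none of them is a proper initial segment of another. The empty word is allowed, and $|w|$ denotes the length of $w$.

\begin{lemma}[Kraft's inequality, \cite{Kraft}] \label{lem:kraft}
If $\mathcal W$ is a prefix-free set of words over an alphabet of $d\geq 1$ letters, then $\sum_{w\in\mathcal W}d^{-|w|}\leq 1$.
\end{lemma}

\begin{proof}
A sequence of independent, uniformly chosen letters begins with $w$ with probability $d^{-|w|}$. For distinct $w\in\mathcal W$ these events are disjoint.
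\end{proof}

\section{Proof of the main theorem}

Let $n\geq 2$. For a real number $t$, let $\tau_t$ be the first index $k$ with $X_k\geq t$, or $n$ if there is none. The function $t\mapsto\prod_{i=2}^n\sP(X_i<t)$ is continuous, with limits $0$ at $-\infty$ and $1$ at $+\infty$. Since $0<b_n<1$, we can fix $t$ with
\begin{equation} \label{eq:threshold}
\prod_{i=2}^n\sP(X_i<t)=b_n.
\end{equation}

\begin{lemma} \label{lem:lower}
The rule $\tau_t$ wins with probability at least $b_n$.
\end{lemma}

\begin{proof}
Put $q_i:=\sP(X_i<t)$, and let $N$ be the number of indices $i\geq 2$ with $X_i\geq t$. By \eqref{eq:threshold} and Lemma \ref{lem:odds},
\begin{equation*}
\sP(N=0)=b_n, \qquad \sP(N=1)=b_n\sum_{i=2}^n\frac{1-q_i}{q_i}\geq b_n.
\end{equation*}
The rule wins whenever exactly one of $X_1,\dots,X_n$ is at least $t$. As $N$ is independent of $X_1$,
\begin{equation*}
\sP(X_{\tau_t}=M_n)\geq \sP(X_1\geq t)\sP(N=0)+\sP(X_1<t)\sP(N=1)\geq b_n. \qedhere
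\end{equation*}
\end{proof}

We turn to the example of \cite{AI}. Let $S$ be a random subset of $\{2,\dots,n\}$ that contains each index independently with probability $1/n$. Let $\xi_1,\dots,\xi_n$ be uniform on $(0,1)$, independent of each other and of $S$. Set
\begin{equation*}
Y_1:=\xi_1, \qquad
Y_i:=\begin{cases}
\xi_i+i & \text{if } i\in S,\\
\xi_i-i & \text{if } i\notin S,
\end{cases}
\qquad i=2,\dots,n.
\end{equation*}
These variables are independent and have continuous distributions. Their maximum occurs only at the index $\ell(S):=\max(S\cup\{1\})$.

\begin{lemma} \label{lem:upper}
No stopping time for $Y_1,\dots,Y_n$ wins with probability greater than $b_n$.
\end{lemma}

\begin{proof}
Take a stopping time $\tau$ and, as in \cite{Islas}, condition on $\xi_1,\dots,\xi_n$. This leaves the law of $S$ unchanged and makes $\tau$ a function of $S$. Let
\begin{equation*}
\mathcal W:=\{A\subseteq\{2,\dots,n\}:\tau(A)=\ell(A)\}
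\end{equation*}
be the family of winning sets. Regard each set, listed in increasing order, as a word in the $n-1$ letters $2,\dots,n$. If $A\in\mathcal W$ is a proper initial segment of $B$, then $A$ and $B$ produce the same first $\ell(A)$ observations. Since $\tau$ is a stopping time, $\tau(B)=\ell(A)<\ell(B)$, and so $B\notin\mathcal W$. Thus $\mathcal W$ is prefix-free, and by Lemma \ref{lem:kraft} the conditional win probability is
\begin{equation*}
\sum_{A\in\mathcal W}\left(\frac1n\right)^{|A|}\left(1-\frac1n\right)^{n-1-|A|}
=b_n\sum_{A\in\mathcal W}(n-1)^{-|A|}\leq b_n.
\end{equation*}
Now average over $\xi_1,\dots,\xi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=1$ both sides of \eqref{eq:main} equal $1$. For $n\geq2$, Lemma \ref{lem:lower} gives \eqref{eq:main}, and Lemma \ref{lem:upper} then shows that $V_n(Y_1,\dots,Y_n)=b_n$.
\end{proof}

\section{Distributions with atoms} \label{sec:atoms}

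When atoms are present, \eqref{eq:threshold} may have no solution, but a $b_n$-quantile of $M':=\max\{X_2,\dots,X_n\}$ still exists. By our definition, stopping at an observation tied for the maximum is a win.

\begin{theorem}
Let $n\geq2$, and let $X_1,\dots,X_n$ be independent real random variables with arbitrary distributions. If $\sP(M'<t)\leq b_n\leq\sP(M'\leq t)$, then $\tau_t$ wins with probability at least $b_n$.
\end{theorem}

\begin{proof}
If $X_1\geq t$, the rule wins on the event $\{M'\leq t\}$, which has probability at least $b_n$. If $X_1<t$, it wins on the event $E$ that either $M'=t$, or one of $X_2,\dots,X_n$ is greater than $t$ while the others are less than $t$. Both events are independent of $X_1$, so it suffices to show that $\sP(E)\geq b_n$.

All indices below run over $\{2,\dots,n\}$. Put
\begin{equation*}
a_i:=\sP(X_i<t),\qquad c_i:=\sP(X_i\leq t),\qquad \pi:=\prod_j a_j,\qquad \pi_i:=\prod_{j\neq i}a_j.
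\end{equation*}
By hypothesis $\prod_i a_i\leq b_n\leq\prod_i c_i$, so there are numbers $q_i\in[a_i,c_i]$ with product $b_n$. Expanding $\prod_i\bigl(q_i+(c_i-q_i)\bigr)$, discarding the nonnegative terms of degree two or more in the differences, and using $q_j\geq a_j$, we get
\begin{equation*}
\prod_i c_i\geq b_n+\sum_i(c_i-q_i)\pi_i.
\end{equation*}
Also $\pi_i\geq\pi/q_i$, because $q_i\geq a_i$ and $q_i>0$. Therefore, by Lemma \ref{lem:odds},
\begin{align*}
\sP(E)&=\prod_i c_i-\pi+\sum_i(1-c_i)\pi_i\\
&\geq b_n-\pi+\sum_i(1-q_i)\pi_i\\
&\geq b_n-\pi+\pi\sum_i\frac{1-q_i}{q_i}\geq b_n. \qedhere
\end{align*}
\end{proof}

\end{document}
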